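\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\Delta}
\newcommand{\Ds}{\Delta^*}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}

\title[Nondeformability by normal families]
{Nondeformability of Moishezon manifolds by normal families}
\author{Claude}
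\date{Autonomous unpublished manuscript}
\keywords{Global nondeformability, Moishezon manifold, normal family,
automorphism group, Kodaira dimension}
\subjclass[2020]{32G05, 32A19, 32M05, 14D15}

\begin{document}

\begin{abstract}
M.-L. Li proved that if the noncentral fibers of a smooth family over
a disk are all isomorphic to a Moishezon manifold $S$ with
$\kappa(S)\ge0$, then so is the central fiber. We give a short proof
by three normal family arguments. It does not assume the theorem on
limits of Moishezon manifolds, and it uses no cycle spaces,
Kuranishi theory or Gauduchon metrics.
\end{abstract}

\maketitle

\section{Introduction}

Fix a disk $\D\subset\C$ about the origin, with coordinate $t$, and
put $\Ds=\D\setminus\{0\}$. By a \emph{smooth family} we mean a
proper holomorphic submersion
\[
\pi:\X\longrightarrow\D
\]
whose fibers $X_t=\pi^{-1}(t)$ are connected, of dimension $n\ge1$.
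Siu's global nondeformability problem reads as follows.

\begin{quest}
For which compact complex manifolds $S$ does the condition
$X_t\simeq S$ for all $t\in\Ds$ force $X_0\simeq S$?
\end{quest}

Projective spaces have this property by Siu \cite{Siu}, and
hyperquadrics of dimension at least three by Hwang \cite{Hwang}.
For families with K\"ahler fibers, Li \cite{LiK} treated non-uniruled
$S$ and Rao--Wang \cite{RW} non-ruled $S$. Further history can be
found in \cite{Li}. The purpose of this paper is to give a simpler
proof of the main theorem of \cite{Li}, in which nothing is assumed
about the central fiber.

\begin{theorem}[Li]\label{thm:main}
Let $S$ be a connected Moishezon manifold with $\kappa(S)\ge0$, and
let $\pi:\X\to\D$ be a smooth family with $X_t\simeq S$ for all
$t\in\Ds$. Then $X_0\simeq S$.
\end{theorem}

\begin{example}
The hypothesis on $\kappa(S)$ cannot be dropped, because of the
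classical degeneration of $\mathbb P^1\times\mathbb P^1$ to the
Hirzebruch surface $\mathbb F_2$. Note that the identity component
$\Aut^0(\mathbb F_2)$ of the automorphism group is not compact.
\end{example}

Li's proof starts from Rao's theorem that a limit of Moishezon
manifolds is Moishezon \cite[Theorem~1.5]{Rao}. A theorem of
Koll\'ar and the properness of the components of the relative Barlet
space then give a bimeromorphic trivialization after a base change,
which is analyzed on a resolution. The shortest earlier route that we
know combines Rao's theorem with \cite[Theorem~1.5]{RW}. In that
route, Fujiki's structure theory \cite{Fujiki} shows that
$\Aut^0(X_0)$ is a torus, equivariant Kuranishi theory shows that
$h^0(X_t,T_{X_t})$ is constant near $0$ \cite[Theorem~3.7]{RW}, and
a criterion of Schuster gives local triviality. The last two steps
yield the following statement, and we follow Rao and Wang in
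reducing the problem to it.

\begin{theorem}\label{thm:criterion}
Let $S$ be any compact complex manifold, and let $\pi:\X\to\D$ be a
smooth family with $X_t\simeq S$ for all $t\in\Ds$. If $\Aut^0(X_0)$
is compact, then $X_0\simeq S$.
\end{theorem}

Our argument has two parts. Section~\ref{sec:jump} derives
Theorem~\ref{thm:criterion} from Montel's theorem and the
intermediate value theorem. We follow isomorphisms $X_s\to X_t$ as
$t$ decreases from $s$ to $0$. For small $s$ they cannot leave a thin
neighborhood of $\Aut^0(X_0)$, so they subconverge to an isomorphism
$X_s\to X_0$. If the theorems of Rao and Fujiki are granted, this
already proves Theorem~\ref{thm:main}.

Section~\ref{sec:central} removes the dependence on those two
theorems by proving the required cases directly.
Proposition~\ref{prop:limit} shows that $X_0$ is Moishezon. The frame
of its proof, a minimal power $t^N$ killing the obstruction to
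extending a line bundle, is that of \cite[Proposition~3.4]{LiCY}, and
the final semicontinuity step is as in Rao--Tsai \cite{RT}. The idea
of playing positivity against the argument of $t^N$ is due to Rao and
Li; see \cite[\S1.2]{LS}. The argument in \cite{LiCY} uses families
of Gauduchon metrics, a mass estimate and Bott--Chern--Aeppli
duality. We replace these by limits of plurisubharmonic functions
along two rays. Proposition~\ref{prop:compact} then shows that
$\Aut^0(X_0)$ is compact. The statement is Fujiki's
\cite[\S5]{Fujiki}. We deduce it from the theorems of Montel and
Hartogs and from the classical invariance of pluricanonical measures
(compare \cite[\S14]{Ueno}).

\subsection*{Notation and conventions}
Let $B\subset\C^n$ be the unit ball. A \emph{product chart} is an
open set $U\subset\X$ with a biholomorphism $(z,\pi):U\to B\times D$,
where $D\subset\D$ is a disk. First Chern classes are integral, and
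are defined by the exponential sequence. A line bundle is
\emph{flat} if it has locally constant transition functions of
modulus one. Its sections then have a well-defined modulus, and on
every coordinate ball it has a holomorphic frame of modulus one.
Plurisubharmonic (psh) functions are not identically $-\infty$.

\section{Preliminaries}\label{sec:prelim}

We state the classical results that will be used.

\subsection{Families and automorphisms}
Let $\pi:\X\to\D$ be a smooth family. By Ehresmann's theorem, $\X$ is
diffeomorphic over $\D$ to $X_0\times\D$.

\begin{theorem}[Fischer--Grauert \cite{FG}]\label{thm:FG}
If the fibers over $\Ds$ are all isomorphic, then $\pi$ is
holomorphically locally trivial over $\Ds$.
\end{theorem}

\begin{theorem}[Grauert; see {\cite[Chapter~10]{GR}}]\label{thm:grauert}
The sheaves $R^q\pi_*\cO_\X$ are coherent. For a line bundle $\cL$ on
$\X$, the function $t\mapsto h^0(X_t,\cL|_{X_t})$ equals its minimum
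outside a discrete subset of $\D$.
\end{theorem}

\begin{theorem}[Bochner--Montgomery \cite{BM}]\label{thm:BM}
The automorphism group of a compact complex manifold, with the
topology of uniform convergence, is a complex Lie group acting
holomorphically.
\end{theorem}

\subsection{Moishezon manifolds}
Let $Z$ be a compact connected complex manifold.
\begin{enumerate}
\item[(M1)] $Z$ is Moishezon if and only if it has a big line bundle.
In that case there is a modification $\nu:Z'\to Z$ with $Z'$ smooth
and projective \cite[\S2.2]{MM}.
\item[(M2)] If $Z$ is Moishezon, the bigness of a line bundle depends
only on its first Chern class. This is \cite[Corollary~2.2.8]{Laz},
applied on $Z'$.
\item[(M3)] If $Z$ is Moishezon, every line bundle with $c_1=0$ is
flat. Indeed, $Z$ satisfies the $\partial\bar\partial$-lemma
\cite[\S5]{DGMS}, so $H^1(Z,\R)\to H^1(Z,\cO_Z)$ is surjective.
\end{enumerate}

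\subsection{Plurisubharmonic functions}

\begin{lemma}[see {\cite[Theorem~4.1.9]{Hor}}]\label{lem:psh}
A sequence of psh functions on $B$ with a common upper bound has a
subsequence which either tends to $-\infty$ locally uniformly or
converges in $L^1_{\mathrm{loc}}$ to a psh function.
\end{lemma}

\section{Excluding a jump of the complex structure}\label{sec:jump}

In this section we assume the hypotheses of
Theorem~\ref{thm:criterion} and put $G=\Aut^0(X_0)$. Identify $\X$
differentiably with $Z\times\D$, where $Z=X_0$. Every biholomorphism
$X_s\to X_t$ is then a homeomorphism of $Z$. Fix a Riemannian
distance $d$ on $Z$, and for homeomorphisms $f,g$ of $Z$ set
\[
\rho(f,g)=\max_Z d(f,g)+\max_Z d(f^{-1},g^{-1}),\qquad
\delta(f)=\min_{g\in G}\rho(f,g).
\]
Thus $\rho$ is a metric and $\delta$ is $\rho$-continuous. Choose
$\eps>0$ so small that $[0,\eps]\subset\D$ and
\begin{enumerate}
\item[(a)] no automorphism $f$ of $X_0$ has $\delta(f)=\eps$;
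\item[(b)] for every $y\in Z$, the compact set
$K_y=\{x:d(x,y)\le3\eps\}\times[0,\eps]$ lies in a product chart.
\end{enumerate}
Condition (a) holds for small $\eps$ because $G$ is compact and open
in $\Aut(X_0)$, hence at positive distance from its complement.
Condition (b) holds for small $\eps$ by the Lebesgue number lemma.

\begin{lemma}\label{lem:montel}
Let $s_j\to s$ and $t_j\to t$ in $[0,\eps]$, and let
$f_j:X_{s_j}\to X_{t_j}$ be biholomorphisms with
$\delta(f_j)\le\eps$. Then a subsequence converges with respect to
$\rho$ to a biholomorphism $X_s\to X_t$.
\end{lemma}

\begin{proof}
As $G$ is compact, we may assume that $\rho(f_j,g)\le2\eps$ for a
fixed $g\in G$. Given $x\in Z$, take a product chart $U$ about
$(x,s)$ so small that $d(g(x'),g(x))\le\eps$ for all $(x',s')\in U$.
Then $f_j$ maps $U\cap X_{s_j}$ into $K_{g(x)}$. By (b), for large
$j$ these restrictions are expressed in fixed coordinates by
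holomorphic maps $B\to B$. Montel's theorem and a finite covering of
$X_s$ give a subsequence converging uniformly to a holomorphic map
$X_s\to X_t$. The same reasoning applies to $f_j^{-1}$, and the two
uniform limits are inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:FG}, we can cut $(0,\eps]$ into consecutive
compact intervals, accumulating only at $0$, each contained in a disk
over which $\pi$ is trivial. Match the trivializations at the
endpoints by automorphisms of $S$. This gives biholomorphisms
$u_t:S\to X_t$ such that $u_t$ and $u_t^{-1}$ depend continuously on
$t\in(0,\eps]$. Put
\[
f_{s,t}=u_t\circ u_s^{-1}:X_s\longrightarrow X_t
\qquad(0<t\le s\le\eps).
\]
The function $t\mapsto\delta(f_{s,t})$ is continuous and vanishes at
$t=s$.

Suppose that for every $s$ this function takes the value $\eps$
somewhere on $(0,s]$. Letting $s\to0$ in Lemma~\ref{lem:montel}, we
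obtain an automorphism $f$ of $X_0$ with $\delta(f)=\eps$, contrary
to (a). So for some $s$ the value $\eps$ is omitted, and therefore
$\delta(f_{s,t})<\eps$ for all $t\in(0,s]$. Keep this $s$ fixed and
let $t\to0$. Lemma~\ref{lem:montel} now gives a biholomorphism
$X_s\to X_0$.
\end{proof}

\section{Controlling the central fiber}\label{sec:central}

\subsection{Extension of a big line bundle}

\begin{proposition}\label{prop:limit}
Let $\pi:\X\to\D$ be a smooth family with $X_t\simeq S$ for all
$t\in\Ds$. If $S$ is Moishezon, then so is $X_0$.
\end{proposition}

\begin{proof}
Choose $c\in H^2(\X,\Z)$ whose restriction to one noncentral fiber is
the class of a big line bundle with a nonzero section. By
Theorem~\ref{thm:FG} and the connectedness of $\Ds$, the same holds
on every noncentral fiber. Moreover, over each trivializing disk
$D\subset\Ds$, the class $c$ is that of a line bundle on $S\times D$
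pulled back from $S$. So the image $o(c)\in H^2(\X,\cO_\X)$ of $c$
defines a section of the coherent sheaf $R^2\pi_*\cO_\X$ which
vanishes on $\Ds$. Its germ at $0$ is therefore killed by a power of
$t$. Let $t^N$ be the least such power. We claim that $N=0$, and
suppose to the contrary that $N\ge1$.

After shrinking $\D$, we can cover $\X$ by finitely many product
charts $U_\alpha\simeq B\times\D$, on which $c$ is given by an integral
\v Cech cocycle $(c_{\alpha\beta\gamma})$ with
\begin{equation}\label{eq:cochain}
b_{\alpha\beta}+b_{\beta\gamma}+b_{\gamma\alpha}
=t^Nc_{\alpha\beta\gamma},\qquad
b_{\alpha\beta}=-b_{\beta\alpha}\in\cO(U_\alpha\cap U_\beta).
\end{equation}
By refining and shrinking again, we arrange that
$|b_{\alpha\beta}|\le C$ for a constant $C$, and that the subsets
$V_\alpha\simeq\frac12\overline B\times\D$ of the $U_\alpha$ still
cover $\X$.

For $t\ne0$, the functions $\exp(2\pi i\,t^{-N}b_{\alpha\beta})$
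define a line bundle on $X_t$ with class $c|_{X_t}$. By (M3), a flat
twist of this bundle has a nonzero section. Hence there are
holomorphic functions $f_\alpha\not\equiv0$ on $U_\alpha\cap X_t$
with $|f_\alpha|=|\exp(2\pi i\,t^{-N}b_{\alpha\beta})|\,|f_\beta|$.
Take $t$ on a ray where $t^N<0$. The psh functions
$\psi_\alpha=\frac{|t|^N}{2\pi}\log|f_\alpha|$ then satisfy
\begin{equation}\label{eq:psh}
\psi_\alpha=\psi_\beta+\im b_{\alpha\beta}
\quad\text{on }U_\alpha\cap U_\beta\cap X_t.
\end{equation}
Add a common constant so that
$\max_\alpha\max_{V_\alpha\cap X_t}\psi_\alpha=0$. By \eqref{eq:psh},
every $\psi_\alpha$ is then at most $C$.

Regard the $\psi_\alpha$ as functions on $B$, and apply
Lemma~\ref{lem:psh} to each of them along a sequence $t\to0$ on the
ray. If one of them tended to $-\infty$, then all would, by
\eqref{eq:psh} and the connectedness of $X_0$. The normalization
forbids this. So they converge in $L^1_{\mathrm{loc}}$ to psh
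functions $\psi^+_\alpha$ on $U_\alpha\cap X_0$. The coordinate
changes depend smoothly on $t$, so \eqref{eq:psh} passes to the limit
in the sense of distributions, and then pointwise since both sides
are psh. Repeating the construction on a ray where $t^N>0$, we obtain
two systems of psh functions with
\[
\psi^\pm_\alpha=\psi^\pm_\beta\pm\im b_{\alpha\beta}
\quad\text{on }U_\alpha\cap U_\beta\cap X_0.
\]

The sums $\psi^+_\alpha+\psi^-_\alpha$ glue to a psh function on the
compact manifold $X_0$, which must be constant. Hence $\psi^+_\alpha$
is pluriharmonic, say $\psi^+_\alpha=\im h_\alpha$ with $h_\alpha$
holomorphic. The holomorphic functions
$b_{\alpha\beta}|_{X_0}-h_\alpha+h_\beta$ are real, so they are
locally constant. Thus the class $\xi\in H^1(X_0,\cO_{X_0})$ of the
cocycle $(b_{\alpha\beta}|_{X_0})$ comes from
$H^1(X_0,\R)=H^1(\X,\R)$. In particular it lifts to $H^1(\X,\cO_\X)$,
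and is killed by the connecting homomorphism of
\[
0\longrightarrow\cO_\X\xrightarrow{\ t\ }\cO_\X
\longrightarrow\cO_{X_0}\longrightarrow0.
\]
By \eqref{eq:cochain}, that homomorphism sends $\xi$ to
$t^{N-1}o(c)$. This contradicts the minimality of $N$ and proves the
claim.

Consequently, after shrinking $\D$, we have $c=c_1(\cL)$ for a line
bundle $\cL$ on $\X$. By Theorem~\ref{thm:grauert}, any $t\ne0$
outside a countable set satisfies
\[
h^0(X_0,\cL^{\otimes m}|_{X_0})\ge h^0(X_t,\cL^{\otimes m}|_{X_t})
\qquad\text{for all }m>0.
\]
Since $\cL|_{X_t}$ is big by (M2), so is $\cL|_{X_0}$. By (M1), $X_0$
is Moishezon.
\end{proof}

\subsection{Compactness of the identity component}

\begin{proposition}\label{prop:compact}
If $Z$ is a connected Moishezon manifold with $\kappa(Z)\ge0$, then
$G=\Aut^0(Z)$ is compact.
\end{proposition}

\begin{proof}
Take $\nu:Z'\to Z$ as in (M1), with $Z'\subset\mathbb P^k$. The
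meromorphic map $\nu^{-1}$ is given by a tuple $s=(s_0,\dots,s_k)$ of
sections of a line bundle $L$ on $Z$, whose common zero set $A$ has
codimension at least two. Fix a Hermitian metric on $L$. Each
$g\in G$ is homotopic to the identity, so $g^*L$ is a flat twist of
$L$ by (M3). Thus $g^*s$ has a pointwise norm. Let $s_g$ be a constant
multiple of $g^*s$ with $\max_Z|s_g|=1$. Then
\begin{equation}\label{eq:recover}
g(x)=\nu([s_g(x)])\qquad\text{whenever }s_g(x)\ne0.
\end{equation}

\smallskip
\emph{Step 1. Every sequence $(g_j)$ in $G$ has a subsequence
converging almost everywhere.}
Cover $Z$ by finitely many coordinate balls. On each, fix a frame of
$L$ and use frames of modulus one for the flat twists. The $s_{g_j}$
become locally uniformly bounded holomorphic maps to $\C^{k+1}$. By
Montel's theorem, a subsequence converges on each ball to a
holomorphic map, which we denote by $F$. The norm
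$|F|=\lim|s_{g_j}|$ is globally defined and has maximum $1$. As $Z$
is connected, $F$ vanishes identically on none of the balls. By
\eqref{eq:recover}, $g_j\to\nu([F])$ locally uniformly outside the
null set $\{F=0\}$.

\smallskip
\emph{Step 2. If $g_j\to\id$ almost everywhere, then a subsequence
converges to $\id$ uniformly.}
Take a subsequence and $F$ as in Step~1. Then
$[F]=\lim\,[s]\circ g_j=[s]$ almost everywhere. So on each ball
$F=es$, where the function $e$ is holomorphic off $A$ and extends
across $A$ by Hartogs' theorem. Its modulus $|e|=|F|/|s|$ is globally
defined, hence is a nonzero constant by the maximum principle.
Therefore $\{F=0\}=A$, and $g_j\to\id$ locally uniformly on
$Z\setminus A$.

Now let $x\in A$. Choose a chart $\Omega\subset\C^2\times\C^{n-2}$
centered at $x$ in which $\C^2\times\{0\}$ meets $A$ only at $x$.
There are balls $B',B''$ about the origin, with
$B'\times B''\Subset\Omega$, such that the closure of
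$\Sigma=(B'\setminus\frac12\overline{B'})\times B''$ misses $A$. For
large $j$ we have $g_j(\Sigma)\subset\Omega$, and the maps
$g_j-\id:\Sigma\to\C^n$ tend uniformly to $0$. By Hartogs' theorem
they extend to holomorphic maps $r_j:B'\times B''\to\C^n$, which tend
uniformly to $0$ by the maximum principle. For large $j$ the map
$\id+r_j$ has values in $\Omega$, so it equals $g_j$ by the identity
theorem. Hence $g_j\to\id$ uniformly near $x$ as well.

\smallskip
\emph{Step 3. Conclusion.}
Choose $m>0$ with $H^0(Z,K_Z^{\otimes m})\ne0$. The action of $G$ on
this space preserves the function
$\sigma\mapsto\int_Z|\sigma|^{2/m}$, so its orbits are bounded. By
Liouville's theorem, every complex one-parameter subgroup acts
trivially, and hence so does $G$. For a section $\sigma\ne0$, the
finite measure $\mu=|\sigma|^{2/m}$ is therefore $G$-invariant. It has
the same null sets as a smooth volume form.

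Suppose that $G$ is not compact, and let $W$ be a compact
neighborhood of $\id$ in $G$. Choose $g_j\in G$ inductively with
$g_j\notin Wg_i$ for all $i<j$. By Step~1, we may assume that $(g_j)$
converges almost everywhere. Put $h_j=g_{j+1}g_j^{-1}\notin W$. For a
Riemannian distance $d$ on $Z$, the invariance of $\mu$ and dominated
convergence give
\[
\int_Z d(h_j(x),x)\,d\mu(x)
=\int_Z d(g_{j+1}(x),g_j(x))\,d\mu(x)\longrightarrow0.
\]
So a subsequence of $(h_j)$ tends to $\id$ almost everywhere, and by
Step~2 a further subsequence does so uniformly. This contradicts
$h_j\notin W$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:limit}, $X_0$ is Moishezon. Take $m>0$ with
$h^0(S,K_S^{\otimes m})>0$. Theorem~\ref{thm:grauert}, applied to
$K_{\X/\D}^{\otimes m}$, gives
\[
h^0(X_0,K_{X_0}^{\otimes m})\ge h^0(S,K_S^{\otimes m})>0,
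\]
so $\kappa(X_0)\ge0$. Hence $\Aut^0(X_0)$ is compact by
Proposition~\ref{prop:compact}, and $X_0\simeq S$ by
Theorem~\ref{thm:criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
S. Bochner and D. Montgomery, \emph{Groups on analytic manifolds},
Ann. of Math. (2) \textbf{48} (1947), 659--669.

\bibitem{DGMS}
P. Deligne, P. Griffiths, J. Morgan and D. Sullivan, \emph{Real
homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29}
(1975), 245--274.

\bibitem{FG}
W. Fischer and H. Grauert, \emph{Lokal-triviale Familien kompakter
komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen
Math.-Phys. Kl. II (1965), 89--94.

\bibitem{Fujiki}
A. Fujiki, \emph{On automorphism groups of compact K\"ahler
manifolds}, Invent. Math. \textbf{44} (1978), 225--258.

\bibitem{GR}
H. Grauert and R. Remmert, \emph{Coherent Analytic Sheaves},
Springer, 1984.

\bibitem{Hor}
L. H\"ormander, \emph{The Analysis of Linear Partial Differential
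Operators I}, 2nd ed., Springer, 1990.

\bibitem{Hwang}
J.-M. Hwang, \emph{Nondeformability of the complex hyperquadric},
Invent. Math. \textbf{120} (1995), 317--338.

\bibitem{Laz}
R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer,
2004.

\bibitem{LiK}
M.-L. Li, \emph{Locally rigid implies globally rigid in K\"ahler
geometry}, arXiv:2604.26329.

\bibitem{Li}
M.-L. Li, \emph{Nondeformability of Moishezon manifolds with
nonnegative Kodaira dimension}, arXiv:2609.23538.

\bibitem{LiCY}
M.-L. Li, \emph{Smooth limits of compact K\"ahler manifolds with
vanishing first Chern class, I}, arXiv:2611.11925.

\bibitem{LS}
K. Liu and Y. Shen, \emph{Families of compact complex manifolds with
a K\"ahler fibre}, arXiv:2612.03350.

\bibitem{MM}
X. Ma and G. Marinescu, \emph{Holomorphic Morse Inequalities and
Bergman Kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{Rao}
S. Rao, preprint on deformation limits of Moishezon manifolds, as
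quoted in \cite[Theorem~2.1]{Li} and in \cite{LS}.

\bibitem{RT}
S. Rao and I-H. Tsai, \emph{Deformation limit and bimeromorphic
embedding of Moishezon manifolds}, arXiv:1901.10627.

\bibitem{RW}
S. Rao and K. Wang, \emph{On biholomorphic and bimeromorphic
rigidities of compact complex manifolds}, arXiv:2612.32235.

\bibitem{Siu}
Y.-T. Siu, \emph{Nondeformability of the complex projective space},
J. Reine Angew. Math. \textbf{399} (1989), 208--219; errata,
\textbf{431} (1992), 65--74.

\bibitem{Ueno}
K. Ueno, \emph{Classification Theory of Algebraic Varieties and
Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.

\end{thebibliography}

\end{document}
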